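# Boundaries and coupling threshold of complete synchronization for generators of quasiperiodic oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two dissipatively coupled generators of quasiperiodic oscillations are studied analytically in the limit of slow charging. The tongue of carrier locking is found. Inside it, an explicit algebraic function of coupling and detuning is proved to decide whether the synchronous attractor is a limit cycle or a two-dimensional torus. This yields the sequence torus–cycle–torus under growing detuning and shows that the limiting region of complete synchronization is bounded. The coupling threshold of complete synchronization is proved to scale as the square root of the charging rate, and its constant is computed.

## I. Introduction

Quasiperiodic oscillators can synchronize in more than one way, since each has both a carrier and a modulation. Locking of such oscillations was examined for modified Anishchenko–Astakhov generators in [1]. Simpler generators with three-dimensional phase space were introduced in [2, 3].

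Stankevich and Kuznetsov [4] charted numerically the regimes of two generators of this simpler type. They found a tongue of phase synchronization, filled mostly by two-frequency tori. They also found complete synchronization, in which the interaction removes the modulation and leaves a limit cycle. This regime has a coupling threshold, and at fixed coupling it lies between two intervals of quasiperiodicity. Later numerical work treated related pairs of generators [5, 6] and three generators [7].

On the rigorous side, averaging theorems produce tori from hyperbolic cycles or tori of the averaged system [8, 9]. As reported in [9], the three-dimensional version has been used to confirm tori observed in [5]. I know of no proof of the synchronization picture of [4], nor of formulas for its boundaries. The usual first-order amplitude equations cannot supply them, because in those equations the growth rate of the in-phase modulation does not depend on the coupling.

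Here the picture is derived with proofs in the limit of slow charging. Section II gives an obstruction to locking that holds for all bounded regimes. Section III determines the attractor inside the tongue, and Section IV finds the threshold. The reduction of a slow gain variable to a Toda oscillator is an idea from laser theory [10].

## II. Coupled generators with slow charging

The system of [4], with equal charging rates $\mu$, is

$$
\ddot x_j-(\lambda+z_j+x_j^2-\beta x_j^4)\dot x_j+\omega_j^2x_j+M(\dot x_j-\dot x_{3-j})=0,\qquad \dot z_j=\mu-x_j^2,\tag{1}
$$

where $j=1,2$, $M>0$, $\omega_1>0$ and $\Delta=\omega_2-\omega_1\ge0$. Put

$$
\varepsilon=\sqrt\mu,\qquad b=\beta\mu,\qquad x_j=\varepsilon y_j,\qquad g_j=M-\lambda-z_j .
$$

Then (1) becomes

$$
\ddot y_j+g_j\dot y_j+\omega_j^2y_j-M\dot y_{3-j}=\varepsilon^2(y_j^2-by_j^4)\dot y_j,\qquad \dot g_j=\varepsilon^2(y_j^2-1).\tag{2}
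$$

*Slow charging* means $\mu\to0$ with $b>0$ fixed. We use the notation

$$
\Omega=\sqrt{\frac{\omega_1^2+\omega_2^2}{2}},\qquad \delta=\frac{\omega_2^2-\omega_1^2}{2\Omega},\qquad d=\frac\delta\Omega\in[0,1),\qquad f(r)=\frac{r-br^2}{2}.
$$

Thus $\omega_{1,2}^2=\Omega^2(1\mp d)$, and $\delta\approx\Delta$ for small detuning.

For a bounded solution, let $\langle\cdot\rangle$ denote time averages along a sequence of intervals $[0,t_n]$, $t_n\to\infty$, on which they converge. Define the root-mean-square frequencies by $\Omega_j^2=\langle\dot x_j^2\rangle/\langle x_j^2\rangle$.

**Theorem 1.** *For all parameter values, every bounded solution of (1) with $x_2^2\le C\mu$ satisfies*

$$
\Omega_2^2-\Omega_1^2\ge2\Omega(\delta-M)-C\mu/2 .
$$

*Proof.* Averages of derivatives of bounded functions vanish, so $\langle y_j^2\rangle=1$. Multiply the first equation in (2) by $y_j$ and average. The right side is a total derivative, and

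$$
\langle g_jy_j\dot y_j\rangle=-\tfrac12\langle\dot g_jy_j^2\rangle=-\tfrac\mu2V_j,\qquad V_j=\langle y_j^4\rangle-1\ge0 .
$$

Hence

$$
\Omega_{1,2}^2=\omega_{1,2}^2\pm M\langle\dot y_1y_2\rangle-\tfrac\mu2V_{1,2}.\tag{3}
$$

Adding these gives $\Omega_1^2+\Omega_2^2\le2\Omega^2$. Since $\langle\dot y_1y_2\rangle=-\langle y_1\dot y_2\rangle$, the Cauchy–Schwarz inequality gives $|\langle\dot y_1y_2\rangle|\le\min_j\Omega_j\le\Omega$. Subtract the equations (3) and use $V_2\le C$. ∎

So for $M<\delta$ and small $\mu$, no regime of amplitude $O(\sqrt\mu)$, regular or chaotic, has a common carrier frequency. Beats with a bounded phase difference are not excluded. Section III shows that the boundary $M=\delta$ is sharp.

Two standard tools are needed.

*Invariant manifolds* [11]. A compact normally attracting invariant manifold with no tangential exponential growth or decay persists, as a $C^k$ manifold, under $C^k$-small perturbations. Nearby orbits approach orbits on it exponentially. The same holds for bounded pieces of a centre manifold after the usual cut-off.

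*Averaging* [12]. Let $\mathcal R$ generate a circle action, and let $\gamma>0$ be an invariant function. On compact sets, a smooth field $\gamma\mathcal R+\varepsilon F_1+\cdots$ can be made invariant under the action, up to any order in $\varepsilon$ and with derivatives, by a near-identity change of variables. This replaces $F_1$ by its mean. Nonconstant $\gamma$ is allowed: if $F$ has zero mean, take the zero-mean solution of $[\mathcal R,U]=F/\gamma$ and solve $\mathcal R\varphi=(U\gamma)/\gamma$. Then $[\gamma\mathcal R,U+\varphi\mathcal R]=F$.

## III. Case of fixed coupling

For $M>\delta$ define $K=\sqrt{M^2-\delta^2}$, $N=4K^2+d^2\delta^2$ and

$$
\boxed{\;\Gamma=\frac{d^2}{2K}\left[\frac72+\frac{4(2-d^2)\delta^2}{N}-\frac{\delta^2}{K^2}\right].}\tag{4}
$$

Let $V(r)=r-1-\ln r$. Let $S(h)$ be the area of $\{(r,p):p^2+V(r)\le h\}$, and put $\chi(h)=S(h)^{-1}\int_0^hS$.

**Theorem 2.** *Fix $b$, $\omega_1$, $\omega_2$ and $M>\delta$ with $\Gamma\ne1-2b$. For all sufficiently small $\mu$, system (1) has an attractor on which*

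$$
x_{1,2}=\sqrt{2\mu r}\cos(\theta\mp\psi_0/2)+O(\mu),\qquad\dot\theta=\Omega+O(\sqrt\mu),\qquad\psi_0=\arcsin(\delta/M).
$$

*(a) If $\Gamma>1-2b$, the attractor is an exponentially stable limit cycle, with $r=1+O(\sqrt\mu)$.*

*(b) If $\Gamma<1-2b$, it is a normally hyperbolic two-dimensional $C^2$ torus. Up to $O(\sqrt\mu)$, the envelope $r$ oscillates between the two roots of $V(r)=h_*$, where $h_*$ is the unique solution of*

$$
\chi(h_*)=\frac{1-2b-\Gamma}{2b}.\tag{5}
$$

*The rotation number is continuous in $\mu$ and asymptotic to a positive multiple of $\sqrt\mu$. The motion is quasiperiodic whenever this number is irrational.*

The attraction is not merely local. Let $A$ and $H$ be the mode amplitude and modulation energy defined below, taken at $\varepsilon=0$. Consider any compact set of initial values $(y_j,\dot y_j,(g_j-K)/\varepsilon)$ on which $A\ne0$ and, in case (b), $H\ne0$. The proof shows that this set lies in the basin for small $\mu$.

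*Proof.* **Step 1: the neutral mode.** Write $Y=(y,\dot y)\in\mathbb R^4$, and write the linear part of (2) as $\dot Y=\mathcal A(g)Y$. At $g^*=(K,K)$ its characteristic polynomial is

$$
(\nu^2+K\nu+\omega_1^2)(\nu^2+K\nu+\omega_2^2)-M^2\nu^2=(\nu^2+\Omega^2)\left(\nu^2+2K\nu+\frac{\omega_1^2\omega_2^2}{\Omega^2}\right).
$$

One mode is neutral and the other is damped. Let $\Lambda(g)$ be the eigenvalue near $i\Omega$, and set

$$
Z_j=\Lambda+g_j+\omega_j^2/\Lambda,\qquad C_j=1-\omega_j^2/\Lambda^2,\qquad D=C_1Z_2+C_2Z_1 .
$$

The eigenvalue equation is $Z_1Z_2=M^2$, so we can write $Z_{1,2}=Me^{\pm w}$. Put $v=\operatorname{Re}w$, $q=(e^{-w/2},e^{w/2})^T$ and $W=\operatorname{diag}(\omega_1^2,\omega_2^2)$. Right and left eigenvectors with $E^*E=1$ are

$$
E=(q,\Lambda q),\qquad E^*=n^{-1}(-q^TW/\Lambda,\;q^T),\qquad n=\Lambda D/M .
$$

Differentiating $Z_{1,2}=Me^{\pm w}$ with respect to $g_1,g_2$ gives

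$$
D\,\partial_1\Lambda=-Z_2,\quad D\,\partial_2\Lambda=-Z_1,\quad D\,\partial_1w=C_2,\quad D\,\partial_2w=-C_1 .
$$

At $g^*$ we have $Z_{1,2}=K\pm i\delta$, $w=i\psi_0$, $C_{1,2}=2\mp d$, $D=4K+2id\delta$ and $|D|^2=4N$. Let subscripts $\pm$ on $\Lambda,w,v,D$ denote the derivatives $\partial_\pm=\partial_2\pm\partial_1$ at $g^*$. Then

$$
\Lambda_+=-2K/D,\qquad\Lambda_-=-2i\delta/D,\qquad w_+=2d/D,\qquad w_-=-4/D .
$$

Consequently

$$
\begin{gathered}
\kappa:=-2\operatorname{Re}\Lambda_+=\frac{4K^2}N,\qquad\rho:=\frac{\operatorname{Re}\Lambda_-}{\operatorname{Re}\Lambda_+}=\frac{d\delta^2}{2K^2},\qquad\operatorname{Im}\Lambda_+=\frac{Kd\delta}N,\\
v_+=\frac{2dK}N,\qquad v_--\rho v_+=-\frac1K .
\end{gathered}\tag{6}
$$

Since $\partial C_{1,2}/\partial\Lambda=2i(1\mp d)/\Omega$ at $g^*$,

$$
D_+=\frac{4i}\Omega(K+id\delta)\Lambda_++(2dK+4i\delta)w_+=\frac{12d^2K+8i(\delta^2-K^2)/\Omega}{D}.
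$$

This gives

$$
B:=\operatorname{Re}\partial_+\ln(D\Lambda^2)=\frac{d^2K}{N^2}\left[3N+4(2-d^2)\delta^2\right].\tag{7}
$$

Two eigenvector identities are also needed:

$$
(\partial_jE^*)E=-\tfrac12\partial_j\ln(D\Lambda^2),\qquad(\partial_jE^*)\bar E\,\big|_{g^*}=\frac1{2n}.\tag{8}
$$

For the first, put $\ell=nE^*$. Direct differentiation gives $\ell\,\partial E+(\partial\ell)E=\partial n$ and $\ell\,\partial E-(\partial\ell)E=n\,\partial\Lambda/\Lambda$. Add these and use $(\partial E^*)E=-E^*\partial E$. For the second, differentiate $E^*\mathcal A=\Lambda E^*$ and apply the result to $\bar E$. This gives

$$
(\Lambda-\bar\Lambda)(\partial_jE^*)\bar E=E^*(\partial_j\mathcal A)\bar E=-\bar\Lambda|q_j|^2/n,
$$

and at $g^*$ we have $\Lambda=i\Omega$ and $|q_j|=1$.

**Step 2: the envelope equations.** Put $g=g^*+\varepsilon\zeta$, $A=\sqrt2E^*(g)Y$, $r=|A|^2$ and $\theta=\arg A$. The exact equation for $A$ is

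$$
\dot A=\Lambda(g)A+\sqrt2\,\varepsilon^2\sum_j\left[\frac{q_j}n(y_j^2-by_j^4)\dot y_j+(y_j^2-1)(\partial_jE^*)Y\right].\tag{9}
$$

At $\varepsilon=0$, the neutral eigenspace times the $\zeta$-plane is normally attracting, so bounded pieces of it persist. Because $\dot g=O(\varepsilon^2)$, on the perturbed manifold

$$
Y=\frac{AE(g)+\bar A\bar E(g)}{\sqrt2}+O(\varepsilon^2),\qquad y_j^2=r|q_j|^2+\operatorname{Re}(A^2q_j^2)+O(\varepsilon^2).
$$

Now average over $\theta$. At first order, the only non-invariant term is $\varepsilon\operatorname{Re}(A^2q_j^2)$ in $\dot\zeta_j$. It is removed by shifting $\zeta_j$ by $\varepsilon\operatorname{Im}(A^2q_j^2)/(2\Omega)$. The second-order terms created by this shift are multiples of $A^3$ and $A\bar A^2$ in $\dot A$, and of $A^2$ and $\bar A^2$ in $\dot\zeta$. All of them have zero mean under the circle action.

It remains to collect the resonant terms of (9) at $g^*$, where $q_1^2+q_2^2=2K/M$. The resonant part of $(y_j^2-by_j^4)\dot y_j$ is $f(r)\dot y_j$. Together with (8), this gives

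$$
\frac{\dot A}A=\Lambda(g)+\varepsilon^2\left[-\Lambda_+f(r)-\frac{r-1}2\,\partial_+\ln(D\Lambda^2)+\frac{ir}{4\Omega}\Lambda_+\right]+O(\varepsilon^3),
$$

$$
\dot\zeta_{1,2}=\varepsilon(re^{\mp v}-1)+O(\varepsilon^3).
$$

Put $u=\ln r$, $\zeta_\pm=(\zeta_2\pm\zeta_1)/2$ and $\xi=\zeta_++\rho\zeta_-$. Let a prime on these variables denote differentiation in $\tau=\varepsilon t$. By (6) and (7), up to $O(\varepsilon^2)$,

$$
\begin{aligned}
u'&=-\kappa\xi+\varepsilon\left[Q(\xi,\zeta_-)+\kappa f(r)-\frac{Kd^2}{2N}r-B(r-1)\right],\\
\xi'&=r-1+\varepsilon\rho r(v_+\xi-\zeta_-/K),\\
\zeta_-'&=\varepsilon r(v_+\xi-\zeta_-/K).
\end{aligned}\tag{10}
$$

Here $Q$ is a quadratic form coming from the Taylor expansion of $2\operatorname{Re}\Lambda$.

**Step 3: drift of the modulation energy.** At $\varepsilon=0$, system (10) is a Toda oscillator with energy $H=\kappa\xi^2/2+V(r)$. Let $T(h)$ be the period of the orbit $H=h$, and let an overbar in this step denote the mean over that orbit. The relations $\xi'=r-1$ and $r'=-\kappa\xi r$ give

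$$
\bar r=1,\qquad\overline{r\xi}=0,\qquad\overline{(r-1)Q}=0,\qquad\kappa\,\overline{r\xi^2}=\overline{r(r-1)}=\overline{(r-1)^2}.
$$

The averaged equations are therefore

$$
H'=\varepsilon\Phi(H),\qquad\zeta_-'=-\varepsilon\zeta_-/K,\qquad\Phi=\frac\kappa2\left[(1-\Gamma)\,\overline{r(r-1)}-b\,\overline{r^2(r-1)}\right],\tag{11}
$$

where

$$
\frac\kappa2\Gamma=\frac{Kd^2}{2N}+B-\rho v_+ .
$$

By (6) and (7), this is exactly (4).

By Green's formula, $T\,\overline{F(r)(r-1)}=\oint F\,\mathrm d\xi=\iint F'(r)\,\mathrm dr\,\mathrm d\xi$ for any smooth $F$. Also $r-1=rV'(r)$, so integration by parts gives

$$
\iint_{p^2+V\le h}(r-1)\,\mathrm dr\,\mathrm dp=\frac43\int(h-V)_+^{3/2}\,\mathrm dr=\int_0^hS .
$$

Hence

$$
\Phi(h)=\sqrt{\frac\kappa2}\,\frac{S(h)}{T(h)}\left[1-2b-\Gamma-2b\chi(h)\right].\tag{12}
$$

The set $\{(r,p,h):p^2+V(r)\le h\}$ is convex. Brunn's theorem [13] says that the square root of the area of parallel sections of a convex body in $\mathbb R^3$ is concave. So $\varphi=\sqrt S$ is concave, and $0\le\varphi(t)\le\varphi(h)-\varphi'(h)(h-t)$ for $0\le t\le h$. Therefore $\int_0^h\varphi^2\le\varphi^3/(3\varphi')$, and

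$$
\chi'=1-\frac{2\varphi'}{\varphi^3}\int_0^h\varphi^2\ge\frac13 .
$$

Moreover $0<\chi(h)\le h$, so $\chi$ increases from $0$ to $\infty$.

In case (a), $\Phi<0$ for $h>0$, and $\Phi'(0)=\kappa(1-2b-\Gamma)/2<0$. In case (b), $\Phi$ has exactly one positive zero, given by (5), and $\Phi'(h_*)<0$. In both cases (11) has a hyperbolic sink that attracts every point with $H>0$.

**Step 4: return to the full system.** Continue the averaging over $\theta$ until the remainder is $O(\varepsilon^5)$, and take $\theta$ as time. Division by $\dot\theta=\Omega+O(\varepsilon)$ rescales time and adds a multiple of the Toda field to the first correction. This does not affect (11), apart from the factor $1/\Omega$.

The Toda centre is nondegenerate, so its flow, normalized to period $2\pi$, is a smooth circle action even at $H=0$. Average with respect to this action to the same order. The sink of (11) continues to the truncated system. Let $I$ be the deviation from it:

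- In case (b), $I$ consists of the deviations of $H$ and $\zeta_-$, and there is also the Toda angle $\phi$.
- In case (a), $I$ consists of the deviation of $\zeta_-$ and a complex coordinate on which the circle acts by rotation.

Apart from that rotation, which has speed $O(\varepsilon)$ and preserves $|I|$,

$$
\frac{\mathrm dI}{\mathrm d\theta}=\varepsilon^2\mathcal BI+O(\varepsilon^2|I|^2+\varepsilon^3|I|+\varepsilon^5),
$$

with $\mathcal B$ diagonal and negative. By (11), all the stated initial data enter a fixed small neighbourhood of $I=0$. There $|I|$ decreases until it is $O(\varepsilon^3)$.

Set $I=\varepsilon^2\tilde I$ with $|\tilde I|\le1$. In case (b),

$$
\frac{\mathrm d\tilde I}{\mathrm d\theta}=\varepsilon^2\mathcal B\tilde I+O(\varepsilon^3),\qquad\frac{\mathrm d\phi}{\mathrm d\theta}=\mathrm{const}(\varepsilon)+O(\varepsilon^3),
$$

with errors measured in $C^2$. In case (a) the first equation holds with a constant-speed rotation added.

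Thus the $\lfloor\varepsilon^{-2}\rfloor$-th iterate of the return map in $\theta$ is $O(\varepsilon)$-close in $C^2$ to a rigid rotation combined with the contraction $e^{2\pi\mathcal B}$. The rotations form a compact family, so persistence is uniform in $\varepsilon$. The iterate has a unique attracting fixed point in case (a), and a unique attracting invariant $C^2$ circle in case (b). By uniqueness, the return map itself preserves this point or circle. This gives the cycle or the torus.

The rotation number on the torus is $2\pi\varepsilon/(\Omega T(h_*))+O(\varepsilon^2)$. It is continuous because a normally hyperbolic torus depends continuously on parameters. When it is irrational, Denjoy's theorem gives quasiperiodicity. The formula for $x_{1,2}$ follows from $w=i\psi_0+O(\varepsilon)$. ∎

The limiting region of complete synchronization is therefore $\mathcal P=\{M>\delta,\ \Gamma>1-2b\}$.

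**Corollary.** *Fix $\omega_1$ and $0<b<1/2$.*

*(i) On every line $M=\mathrm{const}$, case (b) holds near $\Delta=0$ and near the edge $\delta=M$.*

*(ii) Every such line with $M\le0.3/(1-2b)$ meets $\mathcal P$. On it, growing detuning produces a torus, then a cycle, then a torus again.*

*(iii) The region $\mathcal P$ is bounded in the $(\Delta,M)$ plane.*

*Proof.* (i) $\Gamma=0$ at $\Delta=0$, and $\Gamma\to-\infty$ as $K\to0$.

(ii) By continuity, $K=d\delta$ at some point of the line. There $\Gamma=(6+27d^2)/(20K)>0.3/M$.

(iii) With $p=d^2\delta^2/K^2$,

$$
2K\Gamma=\frac72d^2+\frac{4(2-d^2)p}{4+p}-p<12-p .
$$

So on $\mathcal P$ we have $K<6/(1-2b)$ and $d\delta<4K$. Since $\Omega\le\omega_1+\delta$, we also have $d\delta\ge\delta^2/(\omega_1+\delta)$. Hence $\delta$, $M$ and $\Delta$ are bounded. ∎

For $b>1/2$ the opposite effect occurs. The regime is periodic at $\Delta=0$, and the interaction creates a torus near the edge of the tongue.

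## IV. Case of weak coupling

The region $\mathcal P$ reaches down to $M=0$, but Theorem 2 is not uniform there. The threshold appears on the scale $M\sim\sqrt\mu$.

Call a periodic solution a *simple cycle* if its period is at most $3\pi/\omega_2$. This class contains the cycles of Theorem 2 and excludes long-period resonances on tori. Fix $\omega_1$, any $\bar\omega>\omega_1$, and $0<b<1/2$. Let $M_c(\mu)$ be the infimum of those $M$ for which (1) has an orbitally stable simple cycle for some $\omega_2\in[\omega_1,\bar\omega]$.

**Theorem 3.** *As $\mu\to0$,*

$$
\boxed{\;\frac{M_c(\mu)}{\sqrt\mu}\to m_*=\left(\sqrt{\frac9{16}+\omega_1^2(1-2b)^2}-\frac34\right)^{1/2}.}\tag{13}
$$

*For each $m>m_*$ and small $\mu$, an exponentially stable simple cycle exists at $M=m\sqrt\mu$ for a detuning $\Delta=M(1+o(1))$.*

*Proof.* Let $M=\varepsilon m$ with $m$ bounded.

**Step 1: all simple cycles are nearly harmonic.** By (3), $\langle\dot y_j^2\rangle\le2\Omega^2$. Since $\langle y_j^2\rangle=1$ and the period $T$ is bounded, the $y_j$ are uniformly bounded. Then (3) gives $\langle\dot y_j^2\rangle=\omega_j^2+O(\varepsilon)$, and $g_j$ varies by $O(\varepsilon^2)$ over a period.

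Multiplying (2) by $\dot y_j$ and averaging gives $\langle g_j\dot y_j^2\rangle=O(\varepsilon)$. Hence $g_j=O(\varepsilon)$, and $\ddot y_j+\omega_j^2y_j=O(\varepsilon)$ in mean square.

Every Fourier frequency other than $\pm2\pi/T$ is either zero or at least $4\omega_2/3$ in modulus. These harmonics therefore contribute $O(\varepsilon)$ to $y_j$ in $C^1$. The first harmonic has amplitude $\sqrt2+O(\varepsilon)$, and $\omega_j=2\pi/T+O(\varepsilon)$ for both $j$. So we may write $\delta=\varepsilon c$ with $c$ bounded.

**Step 2: second-order averaging.** Use the Krylov–Bogoliubov substitution

$$
y_j=\sqrt2\operatorname{Re}(a_je^{i\Omega t})+O(\varepsilon^2),\qquad g_j=\varepsilon\zeta_j+\frac{\varepsilon^2}{2\Omega}\operatorname{Im}(a_j^2e^{2i\Omega t})+O(\varepsilon^3).
$$

The omitted terms are chosen to remove the nonresonant harmonics. Put

$$
\mathsf r=\operatorname{diag}(r_1,r_2),\quad r_j=|a_j|^2,\qquad G=\begin{pmatrix}\zeta_1&-m\\-m&\zeta_2\end{pmatrix},\qquad L=G+ic\operatorname{diag}(1,-1).
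$$

The resonant terms give, up to $O(\varepsilon^2)$,

$$
2a'=-La+\varepsilon\left[f(\mathsf r)-\frac{i\mathsf r}{4\Omega}\right]a+\frac{i\varepsilon}\Omega(a''+Ga'),\qquad\zeta_j'=r_j-1 .
$$

The term $-i\mathsf r/(4\Omega)$ comes from the second harmonic of $g_j$. Substituting $a'=-La/2+O(\varepsilon)$ gives

$$
a''+Ga'=-\tfrac12(\mathsf r-1)a-\tfrac14\bar LLa+O(\varepsilon).
$$

Let $\zeta_\pm=(\zeta_2\pm\zeta_1)/2$. The matrix $\bar LL$ has diagonal entries $\zeta_j^2+m^2+c^2$. Its $(1,2)$ and $(2,1)$ entries are $2m(-\zeta_+\pm ic)$.

In this section put $u=\ln|a_1a_2|$, $w=v+i\psi=\ln(a_2/a_1)$ and $\eta=\varepsilon/(2\Omega)$, so that $r_{1,2}=e^{u\mp v}$. Up to $O(\varepsilon^2)$ we obtain

$$
\begin{aligned}
u'&=-\zeta_++m\operatorname{Re}\left[(1+i\eta\zeta_+)\cosh w+\eta c\sinh w\right]+\tfrac\varepsilon2\left[f(r_1)+f(r_2)\right],\\
w'&=ic-\zeta_--m\left[(1+i\eta\zeta_+)\sinh w+\eta c\cosh w\right]+\tfrac\varepsilon2\left[f(r_2)-f(r_1)\right]\\
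&\quad-i\eta\left(\tfrac32e^u\sinh v+\zeta_+\zeta_-\right),\\
\zeta_+'&=e^u\cosh v-1,\qquad\zeta_-'=e^u\sinh v .
\end{aligned}\tag{14}
$$

The remainder estimate holds with derivatives, uniformly for bounded $m$ and $c$.

By Step 1, a simple cycle is a fixed point of the return map in the fast angle. At this point the field (14) is therefore $O(\varepsilon^2)$. The nontrivial multipliers are $e^{\varepsilon T\nu}$, where the $\nu$ are the eigenvalues of a matrix within $O(\varepsilon^2)$ of the Jacobian of (14).

Put $k=m\cos\psi$, $s=m\sin\psi$ and $\alpha=f'(1)=\frac12-b>0$. At the fixed point,

$$
u,v=O(\varepsilon^2),\qquad\zeta_+=k+O(\varepsilon),\qquad\zeta_-=O(\varepsilon),\qquad c=s+O(\varepsilon).
$$

With hats denoting variations, the linearization is, up to $O(\varepsilon^2)$,

$$
\begin{aligned}
\hat u'&=\varepsilon\alpha\hat u-\hat\zeta_+-s\hat\psi,&\hat\zeta_+'&=\hat u,\\
\hat v'&=(\varepsilon\alpha-k)\hat v-\hat\zeta_-+\eta m^2\hat\psi+\eta s\hat\zeta_+,&\hat\zeta_-'&=\hat v,\\
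\hat\psi'&=-k\hat\psi-\eta(m^2+\tfrac32)\hat v-\eta k\hat\zeta_- .
\end{aligned}\tag{15}
$$

**Step 3: stability forces $k=O(\varepsilon)$.** Divide the variables into the blocks $(\hat u,\hat\zeta_+)$, $(\hat v,\hat\zeta_-)$ and $\hat\psi$. Every closed loop of couplings between different blocks has product $O(\varepsilon^2)$. So the characteristic polynomial is

$$
(\nu^2-\varepsilon\alpha\nu+1)\left(\nu^2+(k-\varepsilon\alpha)\nu+1\right)(\nu+k)+O(\varepsilon^2).
$$

The first factor has a root near $i$ with real part $\varepsilon\alpha/2$. Take the circle of radius $\varepsilon\alpha/4$ about this root. If $|k|/\varepsilon$ is large, the product of the three factors has modulus at least $\mathrm{const}\cdot\varepsilon|k|$ on the circle, which dominates the remainder. By Rouché's theorem there is then an eigenvalue with positive real part. Thus $k/\varepsilon$ is bounded on stable simple cycles.

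**Step 4: the lower bound.** Take a sequence of stable simple cycles with $\varepsilon\to0$. Pass to a subsequence on which $k/\varepsilon\to\varkappa$ and $m,s$ converge, and keep the same letters for the limits. Then $s^2=m^2$ and $\Omega\to\omega_1$.

The limiting matrix of (15) is semisimple. It has double eigenvalues $\pm i$ and a simple eigenvalue $0$. Coordinates on the eigenspace of $i$ are

$$
\hat u+i(\hat\zeta_++s\hat\psi),\qquad\hat v+i\hat\zeta_- .
$$

In these coordinates, the first-order perturbation compressed to that eigenspace is

$$
\frac\varepsilon2\begin{pmatrix}\alpha&-is(m^2+\frac32)/(2\omega_1)\\[2pt]-is/(2\omega_1)&\alpha-\varkappa\end{pmatrix}.
$$

The spectrum thus consists of $-\varepsilon\varkappa+o(\varepsilon)$, two eigenvalues $i+\varepsilon\sigma/2+o(\varepsilon)$, and their conjugates, where

$$
\sigma^2+(\varkappa-2\alpha)\sigma+\Pi-\alpha(\varkappa-\alpha)=0,\qquad\Pi=\frac{m^2(m^2+\frac32)}{4\omega_1^2}.\tag{16}
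$$

Stability requires $\varkappa\ge2\alpha$ and $\Pi\ge\alpha(\varkappa-\alpha)$. Hence $\Pi\ge\alpha^2$, that is,

$$
m^2\left(m^2+\tfrac32\right)\ge\omega_1^2(1-2b)^2 .
$$

This is $m\ge m_*$, so $\liminf M_c/\sqrt\mu\ge m_*$.

**Step 5: the upper bound.** Let $m>m_*$, so that $\Pi>\alpha^2$. Choose $\varkappa$ with $2\alpha<\varkappa<\alpha+\Pi/\alpha$, and prescribe $\psi=\arccos(\varepsilon\varkappa/m)$.

Regard the five fixed-point equations of the return map, divided by $\varepsilon$, as equations for $(u,v,\zeta_+,\zeta_-,c)$. At $\varepsilon=0$ they are a nonzero multiple of (14) with $\psi=\pi/2$. They have the solution $(0,0,0,0,m)$, at which the Jacobian in these unknowns is invertible.

The implicit function theorem gives a simple cycle with $c=m+O(\varepsilon)$, so $\Delta=M(1+o(1))$. Both roots of (16) have negative real part, and $\varkappa>0$. The cycle is therefore exponentially stable, and $\limsup M_c/\sqrt\mu\le m_*$. ∎

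The proof also identifies the mechanism. Without the terms containing $\eta$ in (15), the in-phase modulation grows at every coupling. These terms mix it with the antiphase modulation, which the coupling damps. The threshold is the point at which the mixing becomes strong enough for both modulations to decay.

## V. Conclusion

For slow charging, carrier locking occupies the tongue $M>\delta$. The common frequency is the quadratic mean of the base frequencies, which refines the arithmetic-mean estimate of [4]. Inside the tongue, the curve $\Gamma=1-2b$ separates complete from quasiperiodic synchronization, and (5) gives the modulation depth. The threshold of complete synchronization is given by (13).

The formulas can be compared with [4], where $\omega_1=\pi$ and $\mu=0.9$. That paper does not list $\beta$. For illustration take $\beta=1/2$, so that $1-2b=0.1$. At $M=2$, formula (4) gives $\Gamma\approx0.02$ for $\Delta=0.5$ and $\Gamma\approx0.23$ for $\Delta=1.5$. These values correspond to a torus and a cycle, as reported there. Formula (13) gives $M_c\approx0.24$, consistent with the direct transition between tori reported at $M=0.07$.

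This comparison is only an evaluation of the formulas. Theorems 2 and 3 hold for sufficiently small $\mu$ and are not claimed at $\mu=0.9$. The three- and four-frequency tori, the Arnold web and the chaotic regimes of [4] are not treated.
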